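\documentclass[10pt]{article}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hext}{\mathcal{H}_{\rm ext}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}_0}
\newcommand{\RR}{\mathbb{R}}
\begin{document}

\begin{center}
{\bf\Large The Klauder--Daubechies Phase Space Path Integral}

\vspace{5pt}

{\bf\Large and Unstable Polynomial Hamiltonians}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5pt}

\begin{quote}
The Klauder--Daubechies path integral is known to converge when the quantum Hamiltonian is essentially self-adjoint or has a
maximal symmetric closure. Its limit is determined here for a class of polynomial Hamiltonians which need have neither property.
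The class includes generic polynomial potentials of degree at least three in any dimension, all such potentials in one dimension,
and the higher order squeezing Hamiltonians. As the regularising time scale vanishes, the path integral converges to the kernel of
the semigroup defined by purely outgoing conditions at infinity in phase space. The resolvent converges in norm, so that the
spectrum converges too, and the first order shift of each simple level is computed. Within this class, the limit is unitary if and
only if the leading part of the Hamiltonian vanishes only at the origin. In all other cases the dissipation due to the
regularisation survives its removal.
\end{quote}

\section{Introduction}
\label{Sec1}

A phase space path integral acquires a mathematical meaning once phase space is given a metric, and with it a Brownian motion.
This is the content of the construction of Klauder and Daubechies \cite{KD84,DK85,Klauder}. To be explicit, consider $d$ degrees
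of freedom, $x=(q,p)\in\RR^{2d}$, in units where $\hbar=1$ and the metric is euclidean. Given a real function $h(x)$, a time
$T>0$ and a regularising time scale $\tau>0$, the path integral is
\begin{equation}
I_\tau(x,y;T)=(2\pi)^d\,e^{\frac{dT}{2\tau}}\int e^{\frac{i}{2}\int(p\cdot dq-q\cdot dp)-i\int_0^T h\,dt}\,d\mathcal{W}_\tau .
\label{eq:PI}
\end{equation}
Here $\mathcal{W}_\tau$ is the Wiener measure on paths from $y$ to $x$, of total mass $(\tau/2\pi T)^d e^{-\tau|x-y|^2/2T}$.
The corresponding quantum Hamiltonian is expressed through the canonical coherent states $|x\rangle$ as
\begin{equation}
H=\int\frac{dx}{(2\pi)^d}\,|x\rangle\,h(x)\,\langle x| .
\label{eq:H}
\end{equation}
Under growth conditions met by all polynomials, Daubechies and Klauder proved that $I_\tau(x,y;T)$ tends to
$\langle x|e^{-iTH}|y\rangle$ as $\tau\to0^+$, provided $H$ is essentially self-adjoint on the span of the coherent states.
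They also treated the case where its closure is maximal symmetric \cite{DK85}.

Govaerts, Bwayi and Mattelaer \cite{GBM} examined this limit in the operator formalism. At finite $\tau$ (their $\tau_0$), the
integral (\ref{eq:PI}) describes an extended system, a Landau problem on phase space with an imaginary mass. They solved that
system for the harmonic oscillator. Its higher Landau sectors decouple in the limit, while the complex energies of the lowest
sector tend to the usual real levels. They also indicated that the same conclusion should hold for a general polynomial
Hamiltonian.

Many familiar polynomials, however, fail the hypothesis of Ref.~\cite{DK85}. The cubic oscillator, the inverted quartic
oscillator and the squeezing Hamiltonians $a^k+a^{\dagger k}$ with $k\ge3$ have classical trajectories which reach infinity in a
finite time. They possess infinitely many self-adjoint extensions, so that $e^{-iTH}$ is not defined. The integral (\ref{eq:PI})
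remains well defined and contains no parameter with which to choose an extension. It is not obvious that it has a limit at all.
Indeed, Fischer, Burgarth and Lonigro \cite{FBL} have shown that if $a^k+a^{\dagger k}$ is regularised by a small multiple of a
high power of $a^\dagger a$, different sequences of vanishing couplings select different self-adjoint extensions. Later rigorous
work on the Klauder--Daubechies construction concerns compact phase spaces \cite{Charles}, semibounded operators in imaginary time
\cite{Bodmann}, bounded Hamiltonians on K\"ahler manifolds \cite{Yam1} and quadratic Hamiltonians \cite{Yam2}. To our knowledge,
the limit of (\ref{eq:PI}) has not been determined for any of the unstable systems just listed.

The present paper determines it for a class of polynomials which contains these systems, generic polynomial potentials in any
dimension, and the harmonic oscillator. We prove that
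\begin{equation}
\lim_{\tau\to0^+}I_\tau(x,y;T)=\langle x|e^{-iTH_+}|y\rangle ,
\label{eq:main}
\end{equation}
where $H_+$ is the extension of $H$ for which probability may leave through infinity but none comes back. The operator $H_+$ has
discrete spectrum, and the resolvent of the extended system converges in norm to that of $H_+$. The convergence of the levels
found in Ref.~\cite{GBM} therefore holds throughout the class, and we obtain their first correction in $\tau$. On the other hand,
unitarity is recovered only if the leading part of $h$ has no zero away from the origin. For the cubic oscillator the limiting
levels are the complex resonances.

Several of the tools are borrowed. Escape functions come from the theory of resonances \cite{HS}, and the commutator estimates
below are of the radial type introduced by Melrose \cite{Melrose} and developed by Vasy \cite{Vasy}. Taira \cite{Taira} used such
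methods to construct outgoing resolvents for strongly repulsive Schr\"odinger operators, and to show that these operators are not
essentially self-adjoint. His is the closest precedent for $H_+$. That a vanishing dissipation selects resonances is known for
Anosov flows \cite{DZ}, for complex absorbing potentials \cite{Zworski} and for operators of order zero \cite{GZ}. In those
problems a small term is added to the original operator. Here the dissipative term is large, of order $1/\tau$, and acts on
additional degrees of freedom whose coupling to the original ones is unbounded. The main new step is a bound on all moments of the
Landau level number, uniform in $\tau$ and valid for every real polynomial.

Section~\ref{Sec2} sets up the extended system and specifies the class of Hamiltonians. Section~\ref{Sec3} derives the uniform
bounds, constructs $H_+$ and takes the limit. Section~\ref{Sec4} deals with the spectrum at small $\tau$ and with unitarity.
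Section~\ref{Sec5} concludes and says what remains open.

\section{Operator Formulation of the Extended System}
\label{Sec2}

Let $h$ be a real polynomial of degree $n\ge1$. Inner products are antilinear in their first entry, and $\cS$ denotes Schwartz
space. The positive constants $c$ and $C$ may change from line to line. They do not depend on $\tau$ unless $\tau$ is said to be
fixed.

On $\Hext=L^2(\RR^{2d})$ consider the guiding centre and cyclotron operators
\begin{equation}
X=(Q,P)=\left(\tfrac12q+i\partial_p,\ \tfrac12p-i\partial_q\right),\qquad
Y=\left(\tfrac12q-i\partial_p,\ \tfrac12p+i\partial_q\right),\qquad X+Y=x .
\end{equation}
They generate two commuting Heisenberg algebras, with $[Q_j,P_l]=i\delta_{jl}$. In terms of $z=(q+ip)/\sqrt2$, the Fock operators
of the second algebra and the Landau level number are
\begin{equation}
D_j=\partial_{z_j}+\tfrac12\bar z_j,\qquad [D_j,D_l^\dagger]=\delta_{jl},\qquad N=D^\dagger\cdot D=\tfrac12(Y^2-d).
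\end{equation}
Accordingly $\Hext=L^2(\RR^d)\otimes L^2(\RR^d)$, with $X$ acting on the first factor and $Y$ on the second, and this
identification preserves Schwartz functions. The lowest Landau level $\cH=\ker N$ is identified with the original Hilbert space
$L^2(\RR^d)$ by $\psi\mapsto(2\pi)^{-d/2}\langle x|\psi\rangle$. Its projector $\PP$ has kernel $(2\pi)^{-d}\langle x|y\rangle$,
where $|\langle x|y\rangle|=e^{-|x-y|^2/4}$.

Write $\Op(\sigma)$ for the Weyl ordered operator $\sigma(X)$, and $Y^\alpha$ for Weyl ordered monomials. Then multiplication by
$h$, and the operator (\ref{eq:H}), take the form
\begin{equation}
h=\sum_{|\alpha|\le n}\frac{1}{\alpha!}\,\Op(\partial^\alpha h)\,Y^\alpha,\qquad H=\PP h\PP=\Op(e^{\Delta/4}h).
\label{eq:Taylor}
\end{equation}
For a power of a linear form the first identity is the binomial formula, and such powers span all polynomials. We let $H$ act on
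tempered distributions, and denote by $\bar H$ the closure of its restriction to $\cS$.

The Hamiltonian of the extended system is that of Ref.~\cite{GBM}, with subtraction constant $E_0=d/(2i\tau)$,
\begin{equation}
H_\tau=h-\frac{i}{\tau}N,\qquad \im\langle u,H_\tau u\rangle=-\frac1\tau\|Du\|^2 .
\label{eq:Htau}
\end{equation}
It is defined by closure from $\cS(\RR^{2d})$. For a smooth real weight $W(x)$, expanding $D(W^2u)$ gives the identity
\begin{equation}
\re\langle W^2u,Nu\rangle=\|D(Wu)\|^2-\tfrac12\big\||\nabla W|u\big\|^2 .
\label{eq:IMS}
\end{equation}

Two facts are needed at fixed $\tau$. First, a vector $v$ orthogonal to the range of $H_\tau-i$ is smooth by elliptic regularity,
and (\ref{eq:IMS}) gives $2\tau\|Wv\|^2\le\||\nabla W|v\|^2$ for compactly supported $W$. Letting $W\to1$ shows that $v=0$. Thus
$e^{-iTH_\tau}$ is a contraction semigroup. Its kernel is $(2\pi)^{-d}I_\tau$ by the Feynman--Kac--It\^o formula
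\cite{Simon,DK85}, which passes from bounded truncations of $h$ to $h$ itself by dominated convergence, $\cS$ being a core.

Second, $(H_\tau-E)^{-1}$ maps $\cS$ continuously into itself, locally uniformly for $E$ in the resolvent set. This follows by the
Combes--Thomas argument \cite{CT}. Take $W=(1+|x|^2/R^2)^k(1+\epsilon|x|^2/R^2)^{-k}$ with $0<\epsilon<1$. Then
$WH_\tau W^{-1}-H_\tau$ is of first order in $Y$, with coefficients $O(1/R)$ uniformly in $\epsilon$, and $Y$ is bounded relative
to $H_\tau$ by (\ref{eq:Htau}). For large $R$ the operator $W(H_\tau-E)^{-1}W^{-1}$ is therefore bounded uniformly in $\epsilon$.
Letting $\epsilon\to0$ shows that rapid decrease in $L^2$ is preserved, and local elliptic estimates extend this to all
derivatives.

Let us now specify the Hamiltonians. Choose $a,b>0$ with $a+b=1$. From here on, cones and homogeneity refer to the dilations
$(q,p)\mapsto(t^aq,t^bp)$ of $\RR^{2d}\setminus\{0\}$. Let $\Lambda$ be a smooth positive function, homogeneous of degree one.
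Let $h_0$ be the homogeneous part of $h$ of highest degree, $m>0$, and set
\begin{equation}
\mu=m-1,\qquad \Sigma=\{x\ne0:\ h_0(x)=0\},\qquad
\dot\sigma=\{\sigma,h_0\}=\partial_q\sigma\cdot\partial_ph_0-\partial_p\sigma\cdot\partial_qh_0 .
\end{equation}
We call $h$ {\it admissible\/} if, for some choice of $a$ and $b$, either $\Sigma$ is empty, or $m>1$ and there is a smooth real
function $G$ on $\RR^{2d}\setminus\{0\}$, homogeneous of degree one, such that
\begin{equation}
\dot G>0\quad\mbox{on }\Sigma .
\label{eq:escape}
\end{equation}
The outgoing and incoming cones are $\Sigma_\pm=\Sigma\cap\{\pm G>0\}$, both empty when $\Sigma$ is. Since $\dot G\ge c|G|^m$ on
$\Sigma$, trajectories of $h_0$ starting in $\Sigma_+$ reach infinity in a finite time. Note that $-h$ is admissible along with
$h$, with $G$ replaced by $-G$.

The harmonic oscillator is admissible, with $\Sigma$ empty. Consider next $H=\frac12P^2+V(Q)$, where $V$ is a polynomial of degree
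$n\ge3$ whose part of top degree, $V_n$, satisfies
\begin{equation}
\nabla V_n(q)\ne0\quad\mbox{whenever}\quad V_n(q)=0,\ q\ne0 .
\label{eq:generic}
\end{equation}
This holds for an open dense set of $V_n$ in any dimension, for instance for the H\'enon--Heiles potential, and it always holds
for $d=1$. With $a=2/(n+2)$ one has $h_0=\frac12p^2+V_n$ and $m=2n/(n+2)>1$. Take
\begin{equation}
G=q\cdot p-\epsilon\,\Lambda^{2a-m}\,p\cdot\nabla V_n .
\end{equation}
On $\Sigma$ the first term has time derivative $(1+n/2)p^2$. Where $p=0$, the second has time derivative
$\epsilon\Lambda^{2a-m}|\nabla V_n|^2>0$. As $\Sigma\cap\{\Lambda=1\}$ is compact, (\ref{eq:escape}) holds for small
$\epsilon>0$.

Finally, for $d=1$, any $h$ with $m>1$ and $\nabla h_0\ne0$ on $\Sigma$ is admissible. Indeed $\Sigma$ then consists of finitely
many dilation orbits, to which the Hamiltonian vector field is tangent without vanishing, and one takes $G=\pm\Lambda$ near each
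orbit according to the direction of motion. This covers $h=z^k+\bar z^k$ with $k\ge3$, that is, higher order squeezing.

\section{The Outgoing Quantum Dynamics}
\label{Sec3}

\subsection{Confinement to the low Landau levels}

In this subsection $h$ need not be admissible. The gap $1/\tau$ protects the lowest Landau level only where the derivatives of $h$
are smaller than $1/\tau$. We shall see that the remaining region is damped strongly enough for solutions hardly to enter it.
Define
\begin{equation}
M=\Big(\sum_{|\alpha|\ge0}|\partial^\alpha h|^2\Big)^{1/2},\qquad \gamma=\min(1,\tau M),\qquad w=1+\tau M .
\end{equation}
By Taylor's formula $M(x)\le C(1+|x-y|)^nM(y)$, and the same inequality holds for $\gamma$ and $w$.

We begin with a local inequality on the balls $B_1\subset B_2$ of radii $1$ and $2$ about the origin. Let $\tilde h$ be a
polynomial of degree at most $n$ with $\sum_\alpha|\partial^\alpha\tilde h(0)|^2=1$, and let smooth functions $v$, $r_0$ and
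$r=(r_1,\dots,r_d)$ satisfy $\tilde hv=r_0+D^\dagger\cdot r$. For each $\epsilon>0$ there is a constant $C_\epsilon$, independent
of $\tilde h$, such that
\begin{equation}
\|v\|^2_{B_1}\le\epsilon\|v\|^2_{B_2}+C_\epsilon\left(\|Dv\|^2_{B_2}+\|r_0\|^2_{B_2}+\|r\|^2_{B_2}\right).
\label{eq:local}
\end{equation}
Otherwise there would be a sequence with $\|v\|_{B_1}=1$, with $\|v\|_{B_2}$ bounded, and with $Dv$, $r_0$ and $r$ tending to zero
in $L^2(B_2)$. For a cut-off $\chi$ one has $\|\nabla(\chi v)\|^2=2\|\partial_z(\chi v)\|^2$, so $\nabla v$ would be bounded in
$L^2(B_1)$. Along a subsequence $v$ would converge in $L^2(B_1)$ by Rellich's theorem, and $\tilde h$ would converge to a nonzero
polynomial. The limits would satisfy $\tilde hv=0$ on $B_1$ and $\|v\|_{B_1}=1$, which is impossible.

The magnetic translations generated by $X$ commute with $D$ and $D^\dagger$, so (\ref{eq:local}) holds about any centre $y$. Apply
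it there with $\tilde h=h/M(y)$, multiply by $\gamma(y)^2$ and integrate over $y$. Since $\gamma$ varies by a bounded factor on
each ball, the term in $\epsilon$ can be absorbed. Using $\gamma\le1$ and $\gamma/M\le\tau$, we obtain for Schwartz functions
\begin{equation}
hv=r_0+D^\dagger\cdot r\quad\Longrightarrow\quad\|\gamma v\|\le C\left(\|Dv\|+\tau\|r_0\|+\tau\|r\|\right),
\label{eq:global}
\end{equation}
with $C$ depending only on $d$ and $n$.

Next, for any integer $k\ge0$ and any $0<\eta\le1$ there is a weight $W$ such that
\begin{equation}
c\,w^k\le W\le C\,w^k,\qquad|\nabla W|\le\eta\,\gamma\,W .
\label{eq:W}
\end{equation}
Indeed, for $L\ge1$ put $M_L^2=\sum_\alpha L^{2|\alpha|-2n}|\partial^\alpha h|^2$. Then $L^{-n}M\le M_L\le M$, and
$|\nabla M_L|\le CM_L/L$ with $C$ independent of $L$. It suffices to take $W=(1+\tau^2M_L^2)^{k/2}$ with $L$ large.

Now let $u\in\cS(\RR^{2d})$, let $E$ range over a bounded subset of $\mathbb{C}$, and write
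\begin{equation}
(H_\tau-E)u=f,\qquad F=f+Eu .
\label{eq:eq}
\end{equation}
Multiplying by $W$ gives
\[
hWu=WF+\frac{i}{\tau}(\partial_{\bar z}W)\cdot Du+\frac{i}{\tau}D^\dagger\cdot(WDu).
\]
Since $\|WDu\|\le\|D(Wu)\|+\eta\|\gamma Wu\|$, the inequality (\ref{eq:global}) yields, for small $\eta$,
\[
\|\gamma Wu\|\le C\left(\|D(Wu)\|+\tau\|WF\|\right),
\]
where $C$ still depends only on $d$ and $n$. On the other hand, pair (\ref{eq:eq}) with $W^2u$ and take the imaginary part. By
(\ref{eq:IMS}),
\[
\|D(Wu)\|^2\le\eta^2\|\gamma Wu\|^2+\tau\|Wu\|\,\|WF\| .
\]
Fixing $\eta$ small enough, these two inequalities combine into
\begin{equation}
\|D(Wu)\|+\|\gamma Wu\|\le C\sqrt\tau\left(\|Wu\|+\|Wf\|\right).
\label{eq:weighted}
\end{equation}
The weight $W$ is bounded where $\gamma<1$, so that $\|Wu\|\le C\|u\|+\|\gamma Wu\|$. Hence for small $\tau$,
\begin{equation}
\|w^ku\|\le C\left(\|u\|+\|w^kf\|\right).
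\label{eq:wk}
\end{equation}

Suppose in addition that $f\in\cH$, so that $Df=0$. Applying $D^\beta$ to (\ref{eq:eq}), with $|\beta|\ge1$, gives
\[
\Big(h-E-\frac{i}{\tau}(N+|\beta|)\Big)D^\beta u=-\sum_{0\ne\alpha\le\beta}\binom{\beta}{\alpha}(\partial_z^\alpha h)\,D^{\beta-\alpha}u .
\]
Pair this with $W^2D^\beta u$, where $W$ obeys (\ref{eq:W}) with exponent $l$. By (\ref{eq:IMS}), the imaginary part of the left
side has modulus at least $\tau^{-1}(|\beta|-\frac12-\tau|E|)\|WD^\beta u\|^2$. As $\tau|\partial_z^\alpha h|\le Cw$, it follows
that
\[
\|w^lD^\beta u\|\le C\sum_{0\ne\alpha\le\beta}\|w^{l+1}D^{\beta-\alpha}u\|,
\]
and by induction $\|D^\beta u\|\le C\|w^{|\beta|}u\|$. These norms control the moments of $N$, because
$\sum_{|\beta|=k}(k!/\beta!)D^{\dagger\beta}D^\beta=N(N-1)\cdots(N-k+1)$.

Taking $W=1$ in (\ref{eq:weighted}), and using (\ref{eq:wk}), we have thus shown the following.
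{\it For every real polynomial $h$, every $k$, bounded $E$ and sufficiently small $\tau$, Schwartz solutions of (\ref{eq:eq})
satisfy}
\begin{eqnarray}
\|Du\|+\|\gamma u\|&\le&C\sqrt\tau\left(\|u\|+\|f\|\right),\label{eq:conf1}\\
\|(1+N)^{k/2}u\|&\le&C\left(\|u\|+\|w^kf\|\right)\qquad\mbox{\it if }f\in\cH .\label{eq:conf2}
\end{eqnarray}

\subsection{The outgoing Hamiltonian}

Henceforth $h$ is admissible. The functions $\Lambda$ and $G$ are modified on a compact set so as to be smooth everywhere, with
$\Lambda\ge1$. Inequalities between symbols are understood outside a compact set.

Let $S^k$ be the class of symbols with
$|\partial_q^\alpha\partial_p^\beta\sigma|\le C_{\alpha\beta}\Lambda^{k-a|\alpha|-b|\beta|}$. We use the Weyl calculus for the
metric $\Lambda^{-2a}dq^2+\Lambda^{-2b}dp^2$, whose Planck function is $\Lambda^{-1}$, in the following form
\cite{Hormander,BC}. There is a scale of Hilbert spaces $\cH^s$, with norm $\|\psi\|_s$ equivalent to
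$\|\Op(\Lambda^s)\psi\|+\|\psi\|$ for $s\ge0$. The space $\cH^{-s}$ is dual to $\cH^s$, the intersection of all $\cH^s$ is $\cS$,
and $\cH^s$ is compactly embedded in $\cH^0=\cH$ for $s>0$. For $0\le t\le s$ one has
$\|\psi\|_t\le C\|\psi\|_s^{t/s}\|\psi\|^{1-t/s}$. If $\sigma\in S^k$ and $\sigma'\in S^{k'}$, then $\Op(\sigma)$ maps $\cH^s$ to
$\cH^{s-k}$, and
\[
\Op(\sigma)\Op(\sigma')-\Op(\sigma\sigma')\in\Op\,S^{k+k'-1},\qquad
-i[\Op(\sigma),\Op(\sigma')]-\Op(\{\sigma,\sigma'\})\in\Op\,S^{k+k'-2}.
\]
The sharp G{\aa}rding inequality states that
\begin{equation}
\sigma\in S^{2s},\quad\sigma\ge0\quad\Longrightarrow\quad\langle\psi,\Op(\sigma)\psi\rangle\ge-C\|\psi\|^2_{s-1/2}.
\label{eq:Garding}
\end{equation}
All constants are uniform for bounded families of symbols. These statements extend to $\Hext$, the operators and norms acting on
the first factor.

For an open cone $U$, let $S^k(U)$ consist of the symbols in $S^k$ which, up to a Schwartz function, are supported in a closed
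subcone of $U$. This property is preserved under composition with any operator of the calculus. The wave front set at infinity,
$\WF(\psi)$, is the complement in $\RR^{2d}\setminus\{0\}$ of the largest open cone $U$ such that $\Op(\chi)\psi\in\cS$ for all
$\chi\in S^0(U)$. It records the directions in phase space in which $\psi$ fails to decrease rapidly, and it is empty exactly when
$\psi\in\cS$. We define
\begin{equation}
\cD_\pm=\{\psi\in\cH:\ H\psi\in\cH,\ \WF(\psi)\subset\Sigma_\pm\},\qquad
H_\pm=\mbox{closure of $H$ on }\cD_\pm .
\label{eq:Hpm}
\end{equation}
Both operators extend $\bar H$.

Fix $0<\delta\le\min(a,b)$ such that $h-h_0\in S^{m-\delta}$, and such that $\delta<\mu$ if $\Sigma$ is not empty. All
derivatives $\partial^\alpha h$ with $\alpha\ne0$ then lie in $S^{m-\delta}$ as well.

Let us show that states in $\cD_+$ can only lose probability. This is clear for $\psi\in\cS$, so take $\psi\in\cD_+$ with
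$\WF(\psi)$ not empty. By compactness, $G\ge c\Lambda$ and $\dot G\ge c\Lambda^m$ on some conic neighbourhood $U$ of $\WF(\psi)$.
Choose $\Lambda_+\in S^1$, positive, with $\Lambda_+\ge c\Lambda$ and $\Lambda_+=G$ on $U$. For a real Schwartz symbol $\theta$,
\begin{equation}
2\,\im\langle\Op(\theta)\psi,H\psi\rangle=-i\langle\psi,[\Op(\theta),H]\psi\rangle=\langle\psi,\Op(\dot\theta+r)\psi\rangle .
\label{eq:flux}
\end{equation}
Here $r$ is bounded in $S^{k+\mu-\delta}$ whenever $\theta$, up to an additive constant, is bounded in $S^k$. A bounded family of
symbols supported away from $\WF(\psi)$ has bounded expectation values in $\psi$, whatever its order. When applying
(\ref{eq:Garding}) it is therefore enough to check signs on $U$.

Suppose that $0<s<\mu/2$ and $\psi\in\cH^{s-\delta/2}$. Take $\theta=\Lambda_+^{2s-\mu}e^{-\Lambda_+/R}$ with $R\ge1$. The left
side of (\ref{eq:flux}) is bounded in $R$, and $-\dot\theta\ge c\Lambda_+^{2s}e^{-\Lambda_+/R}$ on $U$. Hence
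\[
\|\Op(\Lambda_+^se^{-\Lambda_+/2R})\psi\|^2\le C+C\|\psi\|^2_{s-\delta/2},
\]
and letting $R\to\infty$ gives $\psi\in\cH^s$. Starting from $\psi\in\cH$, finitely many such steps show that $\psi\in\cH^s$ for
every $s<\mu/2$.

Now take $\theta=e^{-\Lambda_+/R}$. The family $R^{\delta/2}(\theta-1)$ is bounded in $S^{\delta/2}$, and $\dot\theta\le0$ on $U$.
By (\ref{eq:flux}) and (\ref{eq:Garding}),
\[
R^{\delta/2}\,\im\langle\Op(\theta)\psi,H\psi\rangle\le C+C\|\psi\|^2_{\mu/2-\delta/4}<\infty .
\]
Since $\Op(\theta)$ tends strongly to the identity as $R\to\infty$, we conclude that
\begin{equation}
\im\langle\psi,H\psi\rangle\le0\qquad\mbox{for all }\psi\in\cD_+ .
\label{eq:diss}
\end{equation}

\subsection{Absence of incoming waves}

Consider a sequence of Schwartz solutions $u_j$ of (\ref{eq:eq}), with data $\tau_j\to0$, $E_j$ and $f_j\in\cH$. Call it
{\it controlled\/} if $E_j$, $\|u_j\|$ and, for every $k$, $\|(1+\tau_jM)^kf_j\|$ are bounded. We drop the index $j$, and
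``bounded'' means bounded along the sequence. By (\ref{eq:conf2}), $\|(1+N)^ku\|$ is then bounded for every $k$. This will be used
through the inequality
\begin{equation}
\|(1+N)^kv\|_t\le C\,\|v\|_s^{t/s}\,\|(1+N)^{ks/(s-t)}v\|^{1-t/s},\qquad0\le t<s,
\label{eq:interp}
\end{equation}
which follows by interpolating in each Landau level and summing with H\"older's inequality.

Let $\theta\in S^k$ and $\zeta\in S^{k-1}$ be real, with $\Op(\theta)\ge0$. Since operators in $X$ commute with $N$,
equation (\ref{eq:eq}) implies
\begin{eqnarray*}
i\langle u,[\Op(\theta),h]u\rangle&=&-2\,\im\langle\Op(\theta)u,F\rangle-\frac2\tau\langle\Op(\theta)u,Nu\rangle,\\
\re\langle\Op(\zeta)u,hu\rangle&=&\re\langle\Op(\zeta)u,F\rangle .
\end{eqnarray*}
The only term containing $1/\tau$ is nonpositive and may be discarded. Adding the two relations and inserting (\ref{eq:Taylor}),
\begin{equation}
\langle u,\Op(\zeta h_0-\dot\theta)u\rangle\le2|\langle\Op(\theta)u,F\rangle|+|\langle\Op(\zeta)u,F\rangle|
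+\sum_{|\alpha|\le n}|\langle u,\Op(r_\alpha)Y^\alpha u\rangle| ,
\label{eq:basic}
\end{equation}
with $r_\alpha\in S^{k+\mu-\delta}$ independent of $\tau$. If $\theta\in S^k(U)$ and $\zeta\in S^{k-1}(U)$, then
$r_\alpha\in S^{k+\mu-\delta}(U)$. Note also that $Y^\alpha(1+N)^{-n}$ is a bounded operator. We apply (\ref{eq:basic}) three
times.

The first application gives some decay in all directions. Suppose $\Sigma$ is not empty, and put $g=G/\Lambda$, so that
$\dot g=(\dot G-g\dot\Lambda)/\Lambda$. By (\ref{eq:escape}) there are $\eta,\epsilon_0>0$ such that on
$\cV=\{|h_0|<\eta\Lambda^m\}$,
\begin{equation}
\dot G-2\epsilon_0|\dot\Lambda|\ge c\Lambda^m,\qquad\mbox{hence}\qquad\dot g\ge c\Lambda^\mu\ \mbox{ where }|g|\le2\epsilon_0 .
\label{eq:V}
\end{equation}
Let $\kappa$ be a smooth odd function, with $\kappa'>0$ on $(-2\epsilon_0,2\epsilon_0)$ and $\kappa=1$ on
$[2\epsilon_0,\infty)$. Let $\Lambda_1\in S^1$ be positive, with $\Lambda_1\ge c\Lambda$ and $\Lambda_1=|G|$ where
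$|g|\ge\epsilon_0$. Choose
\[
\theta=C_1-\kappa(g)\big(1-\Lambda_1^{-\delta/2}\big)\in S^0,\qquad\zeta=C_2\,h_0\Lambda^{-m-1}\in S^{-1},
\]
with $C_1$ so large that $\Op(\theta)\ge0$. Then
\[
-\dot\theta=\kappa'(g)\,\dot g\,\big(1-\Lambda_1^{-\delta/2}\big)+\tfrac12\delta\,\kappa(g)\,\Lambda_1^{-1-\delta/2}\dot\Lambda_1 .
\]
On $\cV$ the first term is nonnegative. Where $|g|\le\epsilon_0$ it exceeds $c\Lambda^\mu$ and dominates the second. Where
$|g|\ge\epsilon_0$ the second exceeds $c\Lambda^{\mu-\delta/2}$, because $\kappa(g)\dot\Lambda_1=|\kappa(g)|\dot G$. Outside $\cV$,
the nonnegative term $\zeta h_0$ exceeds $C_2\eta^2\Lambda^\mu$ and dominates $\dot\theta$ if $C_2$ is large. Therefore
\begin{equation}
\zeta h_0-\dot\theta\ge c\Lambda^{2s_0},\qquad s_0=\mu/2-\delta/4>0 .
\end{equation}
If $\Sigma$ is empty, the same inequality holds with $\theta=0$, $\zeta=h_0\Lambda^{-m}$ and $s_0=m/2$. In either case
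(\ref{eq:basic}) and (\ref{eq:Garding}) give
\[
\|u\|^2_{s_0}\le C+C\|(1+N)^nu\|^2_{s_0-\delta/4}.
\]
By (\ref{eq:interp}) the last term is at most a constant times a power of $\|u\|_{s_0}$ smaller than two. Hence $\|u\|_{s_0}$ is
bounded. As $\|(1-\PP)u\|\le\|Du\|\to0$ by (\ref{eq:conf1}), the sequence is precompact in $\Hext$, and its limit points lie in
$\cH$.

For the other two applications, assume that $f_j=f$ is a fixed element of $\cS(\RR^d)$. Given an open cone $U$, let $s(U)\ge s_0$
be the supremum of those $s$ for which $\|\Op(\chi)u\|_s$ is bounded for every $\chi\in S^0(U)$. If $r\in S^{2t}(U)$, then
$\Op(r)=\Op(\chi)\Op(r)\Op(\chi)$ for some real $\chi\in S^0(U)$, up to an operator with a Schwartz symbol. Applying
(\ref{eq:interp}) to $\Op(\chi)u$ shows that $\langle u,\Op(r)Y^\alpha u\rangle$ is bounded if $t<s(U)$. The same factorisation
localises (\ref{eq:Garding}). Consequently, if
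\begin{equation}
s<s(U)+\delta/2,\qquad\theta\in S^{2s-\mu}(U),\qquad\zeta\in S^{2s-m}(U),
\label{eq:step}
\end{equation}
with $\theta=0$ when $\Sigma$ is empty, then the right side of (\ref{eq:basic}) is bounded. Moreover the expectation value of any
nonnegative symbol in $S^{2s}(U)$ is bounded below.

Take first $U_0=\{h_0\ne0\}$, with $\theta=0$ and $\zeta=\chi^2\Lambda^{2s}/h_0$, where $\chi\in S^0$ is real and supported in a
closed subcone of $U_0$, away from the origin. Then $\|\Op(\chi)u\|_s$ is bounded for all $s<s(U_0)+\delta/2$. This is possible
only if $s(U_0)=\infty$.

Take next $U_1=\{g<\epsilon_0\}$, assuming $\Sigma$ is not empty. Since $s(U_1)\ge\mu/2-\delta/4$, there are values of $s$ with
$\mu/2<s<s(U_1)+\delta/2$. For $0<\epsilon_1<\epsilon_2<\epsilon_0$, let $\chi$ be a smooth nonincreasing function equal to one
below $\epsilon_1$ and to zero above $\epsilon_2$. Put
\[
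G_1=\epsilon_0\Lambda-G,\qquad\sigma=\chi(g)\,G_1^{s-\mu/2},\qquad\Op(\theta)=\Op(\sigma)^2,\qquad\zeta=0 .
\]
On the support of $\sigma$ the function $G_1$ is comparable to $\Lambda$. Up to a symbol in $S^{2s-1}(U_1)$, $-\dot\theta$ equals
\[
-2\chi(g)\chi'(g)\,\dot g\,G_1^{2s-\mu}+(2s-\mu)\,\chi(g)^2\,G_1^{2s-\mu-1}\big(\dot G-\epsilon_0\dot\Lambda\big),
\]
which by (\ref{eq:V}) is at least $c\chi(g)^2\Lambda^{2s}$ on $\cV$. Symbols supported away from $\Sigma$ give bounded
contributions, since $s(U_0)=\infty$. It follows that $\|\Op(\chi(g))u\|_s$ is bounded. As $\epsilon_1$ is arbitrary, we find
$s(U_1)\ge s(U_1)+\delta/2$, that is, $s(U_1)=\infty$.

The complement of $U_0\cup U_1$ is the closed cone $\Gamma_+=\Sigma\cap\{g\ge\epsilon_0\}\subset\Sigma_+$. We set
$\Gamma_+=\emptyset$ if $\Sigma$ is empty. Finally, pairing (\ref{eq:eq}) with a Schwartz function in $\cH$ eliminates the term in
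$N$, so the equation passes to the limit. Using (\ref{eq:interp}) once more, we arrive at the following conclusion.

{\it Every controlled sequence is precompact in $\Hext$. If moreover $f_j=f\in\cS(\RR^d)$, then $\Op(\chi)u_j$ is bounded in
$\cS(\RR^{2d})$ for each $\chi\in S^0$ vanishing on a conic neighbourhood of $\Gamma_+$. If also $E_j\to E$, every limit point
$\psi$ belongs to $\cD_+$ and solves $(H-E)\psi=f$.}

\subsection{The $\tau\to0^+$ limit}

Let $\cR_\tau=(H_\tau-i)^{-1}$, so that $\|\cR_\tau\|\le1$. For $f\in\cS(\RR^d)$ and any $\tau_j\to0$, the sequence
$\cR_{\tau_j}f$ is controlled. Its limit points solve $(H-i)\psi=f$ in $\cD_+$, and by (\ref{eq:diss}) there is at most one such
solution. Hence $\cR_\tau f$ converges. Furthermore $(H-i)\cD_+$ contains $\cS$. By (\ref{eq:diss}) and the Lumer--Phillips
theorem, $-iH_+$ generates a contraction semigroup on $\cH$, and $\cR_\tau\to(H_+-i)^{-1}$ strongly on $\cH$.

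The operator $-H_\tau^\dagger$ is the extended Hamiltonian of $-h$, so all the above applies to it with the two signs exchanged.
We write $\Gamma_-\subset\Sigma_-$ for the corresponding cone. Let $1_\tau$ be the indicator function of $\{\tau M\le1\}$. Applying
(\ref{eq:conf1}) to $\cR_\tau^\dagger$ and taking adjoints gives
\begin{equation}
\|\cR_\tau(1-\PP)\|+\|\cR_\tau(1-1_\tau)\|\le C\sqrt\tau .
\label{eq:dual}
\end{equation}
Thus $\cR_\tau$ tends strongly to $\cR=(H_+-i)^{-1}\PP$ on all of $\Hext$. Likewise $\cR_\tau^\dagger$ tends strongly to
$(H_-+i)^{-1}\PP$. In particular $H_-=H_+^\dagger$, and $H_+$ does not depend on the choice of $a$, $b$ or $G$.

To improve the convergence, let $v_j$ be any bounded sequence in $\Hext$, and let $\tau_j\to0$. We claim that $\cR_{\tau_j}v_j$ is
precompact. One may assume that each $v_j$ has compact support. Then $f_j=\PP1_{\tau_j}v_j$ is a Schwartz function, and
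$\cR_{\tau_j}(v_j-f_j)\to0$ by (\ref{eq:dual}). The kernel of $\PP$ is Gaussian, and $w(x)\le C(1+|x-y|)^n$ for $y$ in the support
of $1_\tau$. Hence $\|w^kf_j\|\le C\|v_j\|$. The sequence $\cR_{\tau_j}f_j$ is therefore controlled, which proves the claim.

Choosing $\tau_j$ so small that $(\cR_{\tau_j}-\cR)v_j\to0$, we see that $\cR$ is compact. Now let $\tau_j\to0$ be arbitrary, and
pass to a subsequence along which $v_j$ converges weakly to some $v$. Then $\cR_{\tau_j}v_j\to\cR v$ weakly, because the adjoints
converge strongly, and hence in norm by the claim. Also $\cR v_j\to\cR v$ in norm. This proves that $\|\cR_\tau-\cR\|\to0$. Other
values of $E$ are reached through $(H_\tau-E)^{-1}=\cR_\tau(1-(E-i)\cR_\tau)^{-1}$.

In particular the Riesz projector $\Pi_\tau$ of $H_\tau$, for a small circle around an eigenvalue of $H_+$, converges in norm to
the finite rank projector $\Pi$ of $H_+$, extended by zero. For $f\in\cS(\RR^d)$ and any $E_j$ on the circle, the sequence
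$(H_{\tau_j}-E_j)^{-1}f$ is controlled. The bounds of the previous subsection are thus uniform on the circle and may be
integrated, which gives $\WF(\Pi f)\subset\Gamma_+$. Since $\Pi\cS$ is the whole range of $\Pi$, all eigenvectors of $H_+$ lie in
$\cD_+$. Similarly those of $H_-$ lie in $\cD_-$, with wave front set in $\Gamma_-$.

Let us turn to time evolution. For $\psi$ in the domain of $H_+$, the vectors $\psi_\tau=\cR_\tau(H_+-i)\psi$ satisfy
$\psi_\tau\to\psi$ and $H_\tau\psi_\tau\to H_+\psi$. For contraction semigroups, the existence of such approximants implies
$e^{-iTH_\tau}\psi\to e^{-iTH_+}\psi$ for all $\psi\in\cH$, uniformly for bounded $T\ge0$. This is the Trotter--Kurtz theorem
\cite{EK}.

It remains to treat the end points of the paths. Fix $L\ge1$. The Markov property gives
\[
I_\tau(x,y;T)=(2\pi)^{-d}\Big\langle\,\overline{I_\tau(x,\cdot\,;L\tau)},\ e^{-i(T-2L\tau)H_\tau}\,I_\tau(\cdot\,,y;L\tau)\Big\rangle .
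\]
After rescaling time, $I_\tau(\cdot\,,y;L\tau)$ is the integral (\ref{eq:PI}) with unit time scale, duration $L$ and Hamiltonian
$\tau h$. It is dominated by a fixed Gaussian, and so tends in $L^2$ to $(2\pi)^de^{-LN}(\cdot\,,y)$. Because $N$ has a unit gap,
this function differs by $O(e^{-L})$ in norm from $(2\pi)^d\PP(\cdot\,,y)$, which represents $(2\pi)^{d/2}|y\rangle$. The same
holds at $x$. The middle factor is a contraction, so we may let $\tau\to0$ and then $L\to\infty$. In the same way
$e^{-iL\tau H_\tau}\to e^{-LN}$ strongly, so that states orthogonal to $\cH$ are annihilated in the limit for any $T>0$.

We have thereby established the main result of this paper.

{\it Let $h$ be admissible. The outgoing Hamiltonian $H_+$ of (\ref{eq:Hpm}) has compact resolvent and generates a contraction
semigroup. Uniformly for $E$ in compact subsets of its resolvent set,}
\begin{equation}
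\lim_{\tau\to0^+}\big\|(H_\tau-E)^{-1}-(H_+-E)^{-1}\PP\big\|=0 .
\label{eq:norm}
\end{equation}
{\it In bounded regions of the complex plane, the spectrum of $H_\tau$ converges to that of $H_+$, with algebraic multiplicities.
For every $T>0$ and all $x,y\in\RR^{2d}$,}
\begin{equation}
e^{-iTH_\tau}\to e^{-iTH_+}\PP\ \ \mbox{\it strongly},\qquad I_\tau(x,y;T)\to\langle x|e^{-iTH_+}|y\rangle .
\label{eq:limit}
\end{equation}

\section{The Deformed Spectrum and Unitarity}
\label{Sec4}

\subsection{The energy levels at small $\tau$}

Let $E$ be an algebraically simple eigenvalue of $H_+$, with $H_+\psi=E\psi$ and $H_-\varphi=\bar E\varphi$. Simplicity ensures
that $\langle\varphi,\psi\rangle\ne0$. Choose $f\in\cS(\RR^d)$ with $\Pi f=\psi$. Then $u_\tau=\Pi_\tau f$ is a Schwartz
eigenvector of $H_\tau$, with eigenvalue $E_\tau\to E$, and $u_\tau\to\psi$. Along any $\tau_j\to0$ these eigenvectors form a
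controlled sequence with zero source.

Let $N^{-1}$ denote the inverse of $N$ on the higher Landau levels, extended by zero on $\cH$. The two components of the
eigenvalue equation are
\[
(1-\PP)u_\tau=-i\tau N^{-1}(h-E_\tau)u_\tau,\qquad(H-E_\tau)\PP u_\tau=-\PP h(1-\PP)u_\tau .
\]
Substitute the first into the second and pair with $\varphi$. Since $\PP u_\tau\in\cS$, this gives
\begin{equation}
(E-E_\tau)\langle\varphi,u_\tau\rangle=i\tau\langle\varphi,B(E_\tau)u_\tau\rangle,\qquad B(E)=\PP hN^{-1}(h-E).
\label{eq:shift}
\end{equation}
By (\ref{eq:Taylor}), $B(E)$ is a finite sum of polynomials in $X$ multiplied by components along fixed Fock states of the second
factor, and it is affine in $E$.

Neither $\varphi$ nor $\psi$ need decrease rapidly, but their tails lie in the disjoint cones $\Gamma_-$ and $\Gamma_+$. Choose a
real $\chi\in S^0$ equal to one near $\Gamma_-$ and to zero near $\Gamma_+$, and write
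\begin{equation}
\langle\varphi,Bu\rangle=\langle\varphi,B\,\Op(\chi)u\rangle+\langle\Op(1-\chi)B^\dagger\varphi,u\rangle .
\label{eq:pairing}
\end{equation}
The vector $\Op(1-\chi)B^\dagger\varphi$ is a Schwartz function. The vectors $\Op(\chi)u_\tau$ are bounded in $\cS$ and converge
in $L^2$, so they converge in $\cS$. Both terms thus have limits, and we use (\ref{eq:pairing}) to define the pairing at $u=\psi$.
Finally $N^{-1}\psi=0$, and the projector on the $k$-th Landau level is
$\sum_{|\beta|=k}D^{\dagger\beta}\PP D^\beta/\beta!$. Hence (\ref{eq:shift}) leads to the following formula.

{\it For admissible $h$, the eigenvalue of $H_\tau$ which tends to a simple eigenvalue $E$ of $H_+$ satisfies}
\begin{equation}
E_\tau=E-i\tau\,\frac{\langle\varphi,K\psi\rangle}{\langle\varphi,\psi\rangle}+o(\tau),\qquad
K=\PP hN^{-1}h\PP=\sum_{\beta\ne0}\frac{H_\beta^\dagger H_\beta}{|\beta|\,\beta!},\qquad H_\beta=\PP(\partial_z^\beta h)\PP .
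\label{eq:first}
\end{equation}
This is the expression suggested by formal second order perturbation theory. The argument above justifies it, including for
eigenvectors to which $K$ cannot be applied within $\cH$.

\subsection{The criterion for unitarity}

If $\Sigma$ is empty then $\cD_+=\cD_-=\cS$. Hence $H_+=H_-=\bar H$ is self-adjoint, and the limit (\ref{eq:limit}) is unitary on
$\cH$.

Suppose now that $\Sigma$ is not empty, and assume for a contradiction that $H_+$ is self-adjoint. It then has an orthonormal basis
of eigenvectors $\varphi_j$, with real eigenvalues $E_j$. Since $H_+=H_-$, these belong to $\cD_+\cap\cD_-=\cS$. We first show that
they are concentrated where $\Lambda^m$ is at most of order $|E_j|$. For an integer $l\ge1$ put $s=l+m/2$ and
\[
\theta=-G\,(G^2+\epsilon^2\Lambda^2)^l\in S^{2l+1},\qquad\zeta=C_2\,h_0\Lambda^{2l-m}\in S^{2l}.
\]
On $\cV$ one has $-\dot\theta\ge(G^2+\epsilon^2\Lambda^2)^l(\dot G-l\epsilon|\dot\Lambda|)$. For small $\epsilon$ and large $C_2$
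it follows that $\zeta h_0-\dot\theta\ge c\Lambda^{2s}$ in all directions. The expectation value of $[\Op(\theta),H]$ in
$\varphi_j$ vanishes, and $\langle\Op(\zeta)\varphi_j,H\varphi_j\rangle=E_j\langle\varphi_j,\Op(\zeta)\varphi_j\rangle$. Thus
(\ref{eq:Garding}) gives
\[
\|\varphi_j\|_s^2\le C|E_j|\,\|\varphi_j\|^2_{s-m/2}+C\|\varphi_j\|^2_{s-\delta/2},
\]
and by interpolation
\begin{equation}
\|\varphi_j\|_s\le C_s(1+|E_j|)^{s/m}.
\label{eq:virial}
\end{equation}
For one sufficiently large $s$, the embedding of $\cH$ in $\cH^{-s}$ is Hilbert--Schmidt, so that
$\sum_j\|\varphi_j\|^2_{-s}<\infty$. Since $1\le C\|\varphi_j\|_s\|\varphi_j\|_{-s}$, the number of $j$ with $|E_j|\le\lambda$ is
at most $C\lambda^\nu$ for $\lambda\ge1$, with some fixed exponent $\nu$.

Consider then a coherent state centred far out on $\Sigma$. There $h_0$ vanishes, so that
$\|H|x\rangle\|\le CM(x)\le C_3\Lambda(x)^{m-\delta}$. With $\lambda=2C_3\Lambda(x)^{m-\delta}$, Chebyshev's inequality places at
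least $3/4$ of its spectral weight in $[-\lambda,\lambda]$. On the other hand $\||x\rangle\|_{-s}\le C_s\Lambda(x)^{-s}$, because
$\Lambda(x)^s\Lambda(x+\cdot)^{-s}$ and its derivatives are polynomially bounded uniformly in $x$. By (\ref{eq:virial}),
\[
\frac34\le\sum_{|E_j|\le\lambda}|\langle\varphi_j|x\rangle|^2\le C_s\,\lambda^{\nu+2s/m}\Lambda(x)^{-2s}
\le C_s\,\Lambda(x)^{\nu(m-\delta)-2s\delta/m}.
\]
For large $s$ the right side tends to zero as $x\to\infty$ in $\Sigma$, which is the desired contradiction.

Having discrete spectrum, $H_+$ has real points in its resolvent set, so it would be self-adjoint if it were symmetric. It is
therefore not symmetric, and neither is $H_-$. Now if the contraction $e^{-iTH_+}$ were isometric for some $T>0$, it would be so
at all earlier times, and $H_+$ would be symmetric. Likewise, if a deficiency index of $\bar H$ vanished, $\bar H$ would equal
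$H_+$ or $H_-$. Altogether we have the following alternative.

{\it Let $h$ be admissible. If $\Sigma$ is empty, $H$ is essentially self-adjoint on $\cS$ and the limiting dynamics is unitary.
Otherwise both deficiency indices of $\bar H$ are nonzero, and for every $T>0$ there is a state with
$\|e^{-iTH_+}\psi\|<\|\psi\|$.}

In particular, every admissible Hamiltonian with nonempty $\Sigma$ lies outside the scope of Ref.~\cite{DK85}, and for none of
them does the path integral select a self-adjoint extension.

\subsection{Physical implications}

For the harmonic oscillator, $h=\omega|z|^2$, one has $H=\omega aa^\dagger$ and $K=\omega^2aa^\dagger$, where $a$ now denotes the
annihilation operator. With the present subtraction constant, the exact levels of the lowest sector found in Ref.~\cite{GBM} are
\begin{equation}
(l+1)\,\frac{\sqrt{1+4i\omega\tau}-1}{2i\tau}=(l+1)\left(\omega-i\omega^2\tau+O(\tau^2)\right),\qquad l=0,1,\ldots,
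\end{equation}
in agreement with (\ref{eq:first}). More generally, for $H=\frac12P^2+V(Q)$ in one dimension,
\begin{equation}
K=\frac12\left(P^2+V'^2+V''\right)+\frac1{16}\left(V''-1\right)^2+\sum_{k\ge3}\frac{\big(V^{(k)}\big)^2}{2^k\,k\,k!}.
\end{equation}
Whenever $\Sigma$ is empty one may take $\varphi=\psi$ normalised. Then $\langle\psi,K\psi\rangle>0$, since its vanishing would
require $D(h\psi)=(\partial_zh)\psi=0$. Every simple level of a stable anharmonic oscillator thus acquires a finite lifetime,
asymptotic to $1/(2\tau\langle\psi,K\psi\rangle)$. This extends the hierarchy of lifetimes of Ref.~\cite{GBM}.

For unstable potentials in one dimension, the condition defining $H_+$ takes a familiar form. At an end of the line where
$V\to+\infty$, the only tempered solution of $H\psi=E\psi$ is the rapidly decreasing one. At an end where $V\to-\infty$, say
$q\to+\infty$, the solutions are spanned by two functions with the differentiable asymptotic forms \cite{Sibuya}
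\begin{equation}
\psi_\pm\sim k(q)^{-1/2}\,e^{\pm i\int^qk},\qquad k(q)=\sqrt{2(E-V(q))}.
\end{equation}
For $n\ge3$ both tails are square integrable, and neither decreases rapidly. By nonstationary phase their wave front sets are the
branches $p=\pm\sqrt{-2V_n(q)}$. As one may take $G=qp$, the domain $\cD_+$ admits $\psi_+$ and excludes $\psi_-$. This is Gamow's
outgoing wave condition. The function $\psi_+$ is also the one which decays along rays of small positive argument, so the
eigenvalues of $H_+$ are the resonances defined by complex rotation, studied for odd oscillators in Ref.~\cite{CGM}. None of them is
real. Indeed for real $E$ the current $\im(\bar\psi\psi')$ is constant, whereas it would be positive at an unstable right end,
negative at an unstable left end and zero at a confining end.

For higher order squeezing, $\Sigma$ consists of $k$ incoming and $k$ outgoing rays. The self-adjoint extensions feed the outgoing
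amplitudes back into the incoming rays through a unitary matrix, as described by Teretenkov \cite{Teretenkov}. The limit of the path
integral returns nothing along those rays, and it exists without passing to subsequences, in contrast with the self-adjoint
regularisation of Ref.~\cite{FBL}.

Finally, (\ref{eq:Htau}) and (\ref{eq:limit}) show where the probability goes. For $\psi\in\cH$,
\begin{equation}
\lim_{\tau\to0^+}\frac2\tau\int_0^T\|De^{-itH_\tau}\psi\|^2\,dt=\|\psi\|^2-\|e^{-iTH_+}\psi\|^2 .
\end{equation}
The time averaged occupation of the higher Landau levels is at most of order $\tau$, while they are damped at a rate of order
$1/\tau$. When $\Sigma$ is not empty, there are states for which the product stays finite and nonzero in the limit.

\section{Conclusions}
\label{Sec5}

The operator analysis of the Klauder--Daubechies construction, carried out in Ref.~\cite{GBM} for the harmonic oscillator, has been
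extended to all admissible polynomial Hamiltonians, with any number of degrees of freedom and with no assumption of essential
self-adjointness. The path integral converges pointwise, the resolvent converges in norm, and simple levels are shifted at first
order according to (\ref{eq:first}). The limit is always the outgoing dynamics, and it is unitary exactly when $\Sigma$ is empty.
Since potentials of degree at most two are covered by Ref.~\cite{DK85}, the limit is now known for every real polynomial potential
in one dimension.

Admissibility is a restriction. It leaves out degenerate leading parts such as $q^4p^2$, as well as leading parts with closed
orbits on $\Sigma$, and we make no claim about the existence of the limit in such cases. The bounds (\ref{eq:conf1}) and
(\ref{eq:conf2}) hold for those polynomials too, so what remains to be understood there is the propagation of the guiding centre
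near infinity. We have also not obtained a rate of convergence in (\ref{eq:norm}), nor constants uniform in the number of degrees
of freedom. The latter would be needed for the applications to field theory proposed in Ref.~\cite{GBM}.

\end{document}
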